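\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\spec}{\mathrm{Sp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm B}}
\newcommand{\udim}{\overline{\dim}_{\mathrm B}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sone}{\textup{\textbf{(S1)}}}
\newcommand{\Stwo}{\textup{\textbf{(S2)}}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the classification of spectral size]{Computing Spectral Size:\\ A Short Proof of the Classification}
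\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbrook, Embree and Fillman determined how many successive limits are needed to compute the number of components, the Lebesgue measure, the capacity and the fractal dimensions of the spectrum of a bounded self-adjoint operator, under two kinds of access to the spectrum. We give a short, self-contained proof of their classification and of its sharpness.

The upper bounds are read off from sup--inf formulas in one sequence of finite sets. The lower bounds follow from the Baire category theorem and one family of sets defined by digit restrictions. We also recover the lower bounds within discrete Schr\"odinger operators, using an elementary construction of limit-periodic potentials whose spectra have box-counting dimension zero. Only textbook results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

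Models of quasicrystals and of electrons in magnetic fields often have fractal spectra. The Fibonacci Hamiltonian \cite{Suto} and the almost Mathieu operator \cite{AJ} are the standard examples. The size of such a spectrum is seldom known exactly, which leads to the following question.

\begin{quote}
\emph{Given a notion of size and a way of accessing an operator $A$, how many successive limits does an algorithm need to compute the size of $K=\spec(A)$?}
\end{quote}

Colbrook, Embree and Fillman \cite{CEF} answered it in the Solvability Complexity Index (SCI) hierarchy. They consider two scenarios. In \Sone, one can compute covers of $K$ with error bounds. In \Stwo, one can compute convergent upper bounds for the distance to $K$. This paper gives a simpler proof of their answer.

\subsection{Contributions and roadmap}

The result is \cite[Table 1]{CEF}, which collects Theorems 3.1--3.3, Corollary 5.1 and Theorem 5.1 of that paper and the matching lower bounds. The notation is explained in Section~\ref{sec:prelim}.

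\begin{table}[ht]
\caption{The classification. Problems in the same group share the proof of their lower bounds. The box-counting dimension is considered only on inputs for which it exists.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|}
\hline
Group & Problem & Under \Sone & Under \Stwo\\
\hline\hline
  & Number of components & $\Sigma_1^A\setminus\Delta_1^G$ & $\Sigma_2^A\setminus\Delta_2^G$\\
  & Lebesgue measure & $\Pi_1^A\setminus\Delta_1^G$ & $\Pi_2^A\setminus\Delta_2^G$\\
I & Capacity & $\Pi_1^A\setminus\Delta_1^G$ & $\Pi_2^A\setminus\Delta_2^G$\\
  & Is $K$ an interval? & $\Pi_1^A\setminus\Delta_1^G$ & $\Pi_2^A\setminus\Delta_2^G$\\
  & Box-counting dimension & $\Delta_2^A\setminus\Delta_1^G$ & $\Pi_2^A\setminus\Delta_2^G$\\
\hline
  & Upper box-counting dimension & $\Pi_2^A\setminus\Delta_2^G$ & $\Pi_2^A\setminus\Delta_2^G$\\
\hline
   & Is $\cc(K)=\infty$? Is $|K|=0$? Is $\capa(K)=0$? & $\Pi_2^A\setminus\Delta_2^G$ & $\Pi_3^A\setminus\Delta_3^G$\\
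II & Lower box-counting dimension & $\Sigma_2^A\setminus\Delta_2^G$ & $\Sigma_3^A\setminus\Delta_3^G$\\
   & Hausdorff dimension & $\Sigma_2^A\setminus\Delta_2^G$ & $\Sigma_3^A\setminus\Delta_3^G$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
The upper bounds in Table~\ref{tab} hold for every class of bounded self-adjoint operators satisfying \Sone{} or \Stwo, respectively. All the lower bounds hold for diagonal operators. Under \Sone, they also hold for discrete Schr\"odinger operators on $\ell^2(\Z)$, except for the question ``Is $\capa(K)=0$?'', whose answer on that class is always no.
\end{theorem}

One label differs from \cite{CEF}. There, the decision problem about components has value $1$ when their number is \emph{finite}. With that convention its classes are $\Sigma_2^A$ and $\Sigma_3^A$, and Section~\ref{sec:final} shows that the two answers must be interchanged for the $\Pi$ classifications to hold.

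Section~\ref{sec:S1} treats \Sone{} and Section~\ref{sec:S2} treats \Stwo. The proof is simpler than the original in four places.

\begin{itemize}
\item Each algorithm is a sup--inf formula in finite sets of grid points near $K$. We never compute the capacity of a union of intervals or an optimal dyadic cover.
\item Under \Stwo, these finite sets are sublevel sets of the given functions. This replaces the Swiss cheese construction of \cite{CEF}, with its stabilization and nesting arguments.
\item One explicit family of compact sets gives every lower bound in the table. In \cite{CEF}, two cases under \Sone{} are proved by adversarial arguments, the others are left as analogous, and sharpness under \Stwo{} is drawn from \cite{Col}.
\item For Schr\"odinger operators, \cite{CEF} quotes a density theorem for thin spectra that goes back to Avila \cite{Avila}. We prove what is needed in about a page, without Cantor groups or the density of states. Our version also controls the upper box-counting dimension, which the quoted theorem does not.
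\end{itemize}

\subsection{Connections with previous work}

The SCI hierarchy comes from \cite{Hansen,BCHNS}. Theorem~\ref{thm:main} is due to \cite{CEF}, as are the ideas of matching the accuracy of a cover to the mesh and of using limit-periodic operators for lower bounds. Colbrook \cite{Col} had classified measure, capacity and two of the dimensions for operators given by their matrix entries. He approached capacity through polynomial norms, and obtained lower bounds by embedding combinatorial problems whose difficulty is known from descriptive set theory. We use both ideas. For recent related work, see \cite{CC,Sorg}.

Counting quantifiers in the definition of a dimension is a known method. Mattila and Mauldin \cite{MM} studied the Borel complexity of dimension functions. Pauly and Fouch\'e \cite{PF} and Marcone and Valenti \cite{MV} studied the effective complexity of Hausdorff dimension, and our search over finite covers is in their spirit. Sets defined by digit restrictions are standard examples \cite[Chapter 1]{BP}. Lemma~\ref{lem:baire}(b) is Baire's argument on pointwise limits, and Lemma~\ref{lem:Gdelta} is a variant of a classical fact about zero--one matrices \cite[\S23.A]{Kechris}.

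In Section~\ref{sec:LP} we follow Avila's scheme \cite{Avila} of concatenating periodic potentials whose gaps cover the line. For the lower box-counting dimension in this setting, see \cite{DFG}. Opening a gap at one energy at a time and then using compactness is the approach of \cite{EFGL,FGH}. Our use of the Cayley--Hamilton identity is borrowed from Gordon's lemma \cite{Gordon}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{The solvability complexity index}

A computational problem consists of a map $\Xi$ from a set of inputs $\Omega$ to a metric space $(\mathcal M,d)$, and a set $\Lambda$ of functions on $\Omega$, called evaluations. Here $\mathcal M$ is $\{0,1\}$, $[0,1]$, $[0,\infty)$ or the one-point compactification $\N\cup\{\infty\}$, where $\N=\{1,2,\dots\}$. In a decision problem, $1$ means yes.

A \emph{general algorithm} $\Gamma:\Omega\to\mathcal M$ reads finitely many evaluations of each input. On any other input that agrees with it in those evaluations, it reads the same ones and returns the same output. An \emph{arithmetic algorithm} is one that uses finitely many arithmetic operations and comparisons. The superscripts $G$ and $A$ refer to these two kinds.

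For $k\ge1$, a problem is in $\Delta_{k+1}$ if there is a \emph{tower} of algorithms with
\[
\Xi(A)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(A)\qquad\text{for all }A\in\Omega.
\]
It is in $\Sigma_k$ if the outermost limit can be taken nondecreasing, and in $\Pi_k$ if it can be taken nonincreasing. It is in $\Delta_1$ if there are algorithms with $d(\Gamma_n(A),\Xi(A))\le2^{-n}$ for all $A$.

The next two lemmas are our tools for upper and lower bounds.

\begin{lemma}\label{lem:count}
Let $g_i(A)\in\mathcal M$ and $g_{j,i}(A)\in\mathcal M\cap[0,1]$ be given by arithmetic algorithms, with indices in explicitly enumerated countable sets. Then
\[
\sup_i g_i,\qquad \inf_i g_i,\qquad \sup_j\inf_i g_{j,i},\qquad \inf_j\sup_i g_{j,i},
\]
when $\mathcal M$-valued, lie in $\Sigma_1^A$, $\Pi_1^A$, $\Sigma_2^A$ and $\Pi_2^A$, respectively.
\end{lemma}

\begin{proof}
Restrict $i$ to its first $n_1$ values and $j$ to its first $n_2$ values. The limits are monotone, and a finite maximum or minimum over $j$ commutes with the limit in $n_1$.
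\end{proof}

\begin{lemma}\label{lem:baire}
Let $X$ be a nonempty subset of a countable product of discrete spaces. Let $A_x\in\Omega$, $x\in X$, be inputs such that each evaluation of $A_x$ depends on finitely many coordinates of $x$. Then $x\mapsto\Gamma(A_x)$ is locally constant for every general algorithm $\Gamma$. Moreover:
\begin{enumerate}
\item[(a)] If $x\mapsto\Xi(A_x)$ is discontinuous, then $\Xi\notin\Delta_1^G$.
\item[(b)] Suppose that $X$ is a Baire space, that $\Xi(A_x)=a$ on one dense set, and that $d(\Xi(A_x),a)\ge3\varepsilon>0$ on another. Then $\Xi\notin\Delta_2^G$.
\end{enumerate}
\end{lemma}

By the Baire category theorem, $X$ is a Baire space if it is closed or contains a dense $G_\delta$ subset of the product.

\begin{proof}
Local constancy is immediate from the definition. Part (a) follows because uniform limits preserve continuity. For (b), suppose that $\Gamma_n\to\Xi$ pointwise. The closed sets
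\[
\{x: d(\Gamma_n(A_x),\Gamma_m(A_x))\le\varepsilon\text{ for all }n\ge m\},\qquad m\in\N,
\]
cover $X$. Hence one of them contains a nonempty open set, which we shrink so that $\Gamma_m(A_x)$ is constant on it. On this set $\Xi(A_x)$ varies by at most $2\varepsilon$, a contradiction.
\end{proof}

\subsection{Assumptions and notions of size}

Throughout, $A$ is bounded and self-adjoint, $K=\spec(A)$, and $\dH$ is the Hausdorff distance. The two scenarios of \cite{CEF} are as follows.

\begin{itemize}
\item[\Sone] Arithmetic algorithms give finite unions of disjoint compact intervals $\Gamma^{\spec}_n\supset K$, each interval meeting $K$, and numbers $E^{\spec}_n\to0$ with $\dH(\Gamma^{\spec}_n,K)\le E^{\spec}_n$.
\item[\Stwo] Arithmetic algorithms give functions $\Phi_n(z)\ge\dist(z,K)$ that converge to $\dist(z,K)$ locally uniformly on $\R$.
\end{itemize}

We write $\cc(K)$ for the number of connected components and $|K|$ for the Lebesgue measure. For the other notions of size we use the following standard descriptions; see \cite[Chapter 5]{Ransford} and \cite[Chapter 1]{BP}.

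\begin{itemize}
\item The capacity $\capa(K)$ is the infimum of $\max_K|p|^{1/\deg p}$ over nonconstant monic polynomials $p$, and $\capa([a,b])=(b-a)/4$. Polynomials with rational roots suffice: replacing the roots by their real parts does not increase $|p|$ on $\R$, and $\max_K|p|$ is continuous in the roots.
\item Let $N_\delta(K)$ be the least number of closed intervals of length $\delta$ that cover $K$. Then $\ldim K$ and $\udim K$ are the lower and upper limits of $\log N_\delta(K)/\log(1/\delta)$ as $\delta\downarrow0$, or equivalently along $\delta=2^{-k}$. When they agree, their value is $\dimB K$.
\item Let $\mathcal H^s_\infty(K)$ be the infimum of $\sum_i|U_i|^s$ over finite covers of $K$ by open intervals. It is positive for $0<s<\dimH K$ and zero for $s>\dimH K$. If $\ldim K=0$, then $\dimH K=0$ and $|K|=0$.
\end{itemize}

We also use two standard estimates for bounded self-adjoint operators:
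\begin{equation}\label{eq:sa}
\dist(E,\spec(A))\,\|u\|\le\|(A-E)u\|,\qquad \dH(\spec(A),\spec(A'))\le\|A-A'\|.
\end{equation}

\section{Methods Under (S1)}\label{sec:S1}

Put $\delta_k=2^{-k}$. A \emph{net of level $k$} is a nonempty finite set $P_k\subset\delta_k\Z$ with $\dH(P_k,K)\le\delta_k$. Under \Sone{} we can compute one: find the first $n$ with $E_n^{\spec}\le\delta_k/2$, and take the points of $\delta_k\Z$ at distance at most $\delta_k/2$ from $\Gamma_n^{\spec}$.

The towers below work for any sequence of nets and use nothing else about $A$. Set $K_k=P_k+[-\delta_k,\delta_k]$. Every component of $K_k$ meets $K$, and
\begin{equation}\label{eq:cover}
K\subset K_k\subset K+[-2\delta_k,2\delta_k].
\end{equation}
In particular, an open set containing $K$ contains $K_k$ for all large $k$.

\subsection{Components, measure and capacity}

\begin{theorem}\label{thm:first}
Under \Sone, the number of components is in $\Sigma_1^A$. The Lebesgue measure, the capacity and the interval question are in $\Pi_1^A$. The three decision problems of Group II are in $\Pi_2^A$.
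\end{theorem}

\begin{proof}
For $r\in\N$ and $a\in\Q^r$, let $c_{k,a}$ be the least $c\in\delta_k\N$ with
\[
c^r\ge\max_{z\in P_k}\prod_{j=1}^r\big(|z-a_j|+\delta_k\big).
\]
We claim that
\[
\cc(K)=\sup_k\cc(K_k),\qquad |K|=\inf_k|K_k|,\qquad \capa(K)=\inf_{k,a}c_{k,a}.
\]
Since $K_k\supset K$ and each of its components meets $K$, we have $\cc(K_k)\le\cc(K)$. Conversely, any $m$ components of $K$ are separated by $m-1$ points outside $K$, and these points lie outside $K_k$ for large $k$. The second formula follows from \eqref{eq:cover}. For the third, let $p(x)=\prod_j(x-a_j)$. Then $c_{k,a}$ is at least $\max_K|p|^{1/r}$ and tends to it as $k\to\infty$.

For the decision problems, note that
\[
\one\{\cc(K)=1\}=\inf_k\one\{\cc(K_k)=1\},\qquad
\one\{\cc(K)=\infty\}=\inf_m\sup_k\one\{\cc(K_k)>m\},
\]
and that $\one\{\inf_ig_i=0\}=\inf_m\sup_i\one\{g_i<1/m\}$ whenever $g_i\ge0$. Now apply Lemma~\ref{lem:count}.
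\end{proof}

\subsection{The box-counting dimensions}

\begin{theorem}\label{thm:box}
Under \Sone, we have $\ldim\in\Sigma_2^A$, $\udim\in\Pi_2^A$ and $\dimB\in\Delta_2^A$.
\end{theorem}

\begin{proof}
The number $b_k=\min\{1,\lfloor\log_2\#P_k\rfloor/k\}$ is found by comparing $\#P_k$ with powers of two. By the definition of a net, $\frac12N_{\delta_k}(K)\le\#P_k\le4N_{\delta_k}(K)$. Both dimensions are at most $1$, so
\[
\ldim K=\sup_m\inf_kb_{m+k},\qquad \udim K=\inf_m\sup_kb_{m+k},
\]
and $\dimB K=\lim_kb_k$ when these agree. Apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{The Hausdorff dimension}

\begin{theorem}\label{thm:haus}
Under \Sone, we have $\dimH\in\Sigma_2^A$.
\end{theorem}

\begin{proof}
A \emph{test} $\tau$ consists of a fraction $s=\alpha/\beta\in(0,1]$ and finitely many intervals $U_i=(a_i,a_i+r_i^\beta)$, with $a_i$ and $r_i>0$ rational. Thus $|U_i|^s=r_i^\alpha$ is rational. Set
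\[
h_{m,k,\tau}=
\begin{cases}
s,&\text{if }K_k\subset\bigcup_iU_i\text{ and }\sum_i|U_i|^s<1/m,\\
1,&\text{otherwise,}
\end{cases}
\qquad h_m=\inf_{k,\tau}h_{m,k,\tau}.
\]
By Lemma~\ref{lem:count}, it suffices to show that $\dimH K=\sup_mh_m$.

If $s\in(\dimH K,1]$ is rational, some finite cover of $K$ by open intervals has $\sum_i|U_i|^s<1/m$. Enlarging the intervals slightly gives a test with the same property, and it covers $K_k$ for large $k$. Since also $h_m\le1$, we get $h_m\le\dimH K$.

If $0<t<\dimH K$, choose $m$ with $1/m\le\mathcal H^t_\infty(K)$. A test with $h_{m,k,\tau}\le t$ would cover $K$ and have $s\le t$ and all $|U_i|<1$. Then $\sum_i|U_i|^t\le\sum_i|U_i|^s<1/m$, which is impossible. Hence $h_m\ge t$.
\end{proof}

\subsection{Lower bounds through digit restrictions}\label{sec:digits}

We use the input model of \cite[\S3.4]{CEF}. Given a class of operators, an input is a sequence $(S_n)$ of finite unions of compact intervals, points allowed, such that $\dH(S_n,\spec(A))\le2^{-n}$ for all $n$ and some $A$ in the class. Each evaluation reads from one term. The sets $S_n+[-2^{-n},2^{-n}]$ show that \Sone{} holds.

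Let $q_0=2$, $q_i=q_{i-1}^{\,q_{i-1}}$ and $D_i=\{0,1,\dots,q_i/q_{i-1}-1\}$. For $W\subset\N$, define the compact set
\[
C_W=\Big\{\sum_{i\in W}\frac{d_i}{q_i}:d_i\in D_i\Big\}\subset[0,1/2].
\]
Like every nonempty compact subset of $\R$, it is the spectrum of a diagonal operator. Mixed-radix expansion gives $C_{\{i+1,i+2,\dots\}}=[0,1/q_i]$. So, writing $W_i=W\cap[1,i]$, we have
\begin{equation}\label{eq:digits}
C_{W_i}\subset C_W\subset C_{W_i}+[0,1/q_i],\qquad \#C_{W_i}\le q_i.
\end{equation}
Call $W$ \emph{mixed} if it is neither finite nor cofinite.

\begin{lemma}\label{lem:digits}
\leavevmode
\begin{enumerate}
\item[(a)] If $W$ is finite and nonempty, then $C_W$ is a finite set with at least two points.
\item[(b)] If $W$ is cofinite, then $C_W$ is a finite union of nondegenerate intervals, and $C_\N=[0,1/2]$.
\item[(c)] If $W$ is mixed, then $\cc(C_W)=\infty$ and $\ldim C_W=\dimH C_W=|C_W|=\capa(C_W)=0$.
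\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. In (b), the second inclusion in \eqref{eq:digits} is an equality for large $i$.

For (c), take $i\notin W$ and put $q=q_{i-1}$. Since $W_i=W_{i-1}$, \eqref{eq:digits} covers $C_W$ by $q$ intervals $[a_j,a_j+q^{-q}]$ with $a_j\in[0,1]$, repetitions allowed. At the scale $\delta=q^{-q}$, this gives $\log N_\delta(C_W)/\log(1/\delta)\le1/q$. It also gives $|\prod_j(x-a_j)|\le q^{-q}$ on $C_W$, so $\capa(C_W)\le1/q$. As $i$ can be arbitrarily large, all four sizes vanish. Finally, $C_W$ is infinite and has measure zero, so it has infinitely many components.
\end{proof}

The lemma separates the values of every problem in Table~\ref{tab}.

\begin{itemize}
\item[(I)] For a problem in Group I, the values at finite nonempty $W$ are bounded away from the value at $W=\N$. For all these $W$, $\dimB C_W$ exists.
\item[(U)] The upper box-counting dimension is $0$ at finite $W$ and $1$ at cofinite $W$.
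\item[(II)] A problem in Group II takes one of the values $0,1$ at all cofinite $W$, and the other at all mixed $W$.
\end{itemize}

\begin{theorem}\label{thm:lowS1}
The lower bounds under \Sone{} hold for diagonal operators.
\end{theorem}

\begin{proof}
Identify $W$ with a point of $\{0,1\}^\N$. By \eqref{eq:digits}, the sequence $(C_{W_n})_n$ is an input for $C_W$, and its $n$th term depends on $n$ coordinates of $W$. Since $\{1,\dots,m\}\to\N$, statement (I) and Lemma~\ref{lem:baire}(a) settle Group I. The finite, cofinite and mixed sets are each dense in $\{0,1\}^\N$, so (U), (II) and Lemma~\ref{lem:baire}(b) settle the rest.
\end{proof}

\subsection{Lower bounds for Schr\"odinger operators}\label{sec:LP}

This subsection proves the last sentence of Theorem~\ref{thm:main} and is not used elsewhere. For bounded $V:\Z\to\R$, let
\[
(H_Vu)(n)=u(n-1)+u(n+1)+V(n)u(n).
\]
If $p$ is monic of degree $r$, then $\|p(H_V)\|\ge|\langle p(H_V)e_0,e_r\rangle|=1$. This gives the well-known bound $\capa(\spec(H_V))\ge1$. In particular, the spectrum is an infinite set.

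We identify a \emph{word} $v=(v_1,\dots,v_L)\in\R^L$ with its periodic extension, and write $v+t$ for the word with $t$ added to each letter. Its transfer matrix is
\[
M_v(E)=T(E-v_L)\cdots T(E-v_1),\qquad T(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.
\]
It has determinant $1$ and maps $(u(1),u(0))$ to $(u(L+1),u(L))$ for every solution of the difference equation $H_vu=Eu$. Its trace is a monic polynomial of degree $L$ in $E$. By Floquet theory \cite[Chapter 7]{Teschl},
\begin{equation}\label{eq:floquet}
\spec(H_v)=\{E\in\R:|\tr M_v(E)|\le2\},
\end{equation}
and this set is a finite union of nondegenerate intervals.

Let $\rho_v(E)$ be the spectral radius of $M_v(E)$, for $E\in\R$. It is continuous, equals $1$ on the spectrum, exceeds $1$ elsewhere, and tends to infinity with $|E|$. Put
\[
B(v)=\{E\in\R:\rho_v(E)\le2\}\supset\spec(H_v).
\]

\begin{lemma}\label{lem:barrier}
Let $v^1,\dots,v^r$ be words with $\max_i\rho_{v^i}(E)\ge\rho>1$ for all $E\in\R$. Let $w$ consist of $2N$ copies of $v^1$, then $2N$ copies of $v^2$, and so on, and let $L$ be its length. Then $B(w)$ is covered by $rL$ intervals of length $12\rho^{-N}$.
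\end{lemma}

\begin{proof}
Let $E\in B(w)$, choose $i$ with $\rho_{v^i}(E)\ge\rho$, and put $M=M_{v^i}(E)$. Translate the potential $w$ so that the $2N$ copies of $v^i$ occupy the sites $1-\ell,\dots,\ell$, where $\ell\le L/2$. This only conjugates $M_w(E)$. So there is a complex solution with
\[
u(n+L)=\mu u(n),\qquad 1\le|\mu|\le2,\qquad \max_{1\le n\le L}|u(n)|=1.
\]
It satisfies $|u(n)|\le1$ for all $n\le L$. The Cayley--Hamilton identity $M^N+M^{-N}=(\tr M^N)I$ gives
\[
u(j+\ell)+u(j-\ell)=(\tr M^N)\,u(j),\qquad j=0,1.
\]
The eigenvalues of $M$ are real and reciprocal, so $|\tr M^N|\ge\rho^N$. Hence $|u(0)|$ and $|u(1)|$ are at most $2\rho^{-N}$, and $|u(L+1)|\le4\rho^{-N}$.

Let $H^{(i)}$ be the $L\times L$ truncation of the translated operator to the sites $1,\dots,L$. The restriction of $u$ to these sites has norm at least $1$, and $H^{(i)}-E$ maps it to $-u(0)e_1-u(L+1)e_L$. By \eqref{eq:sa}, $E$ is within $6\rho^{-N}$ of an eigenvalue of $H^{(i)}$. The matrices $H^{(1)},\dots,H^{(r)}$ do not depend on $E$ and have at most $rL$ eigenvalues in all.
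\end{proof}

\begin{proposition}\label{prop:thin}
Arbitrarily close to any periodic potential $v$ in the supremum norm, there is a uniform limit $V$ of periodic potentials with $\dimB\spec(H_V)=0$.
\end{proposition}

\begin{proof}
Call a word $w$ of length $L$ \emph{thin} if $B(w)$ is covered by $L^2$ intervals of length $2^{-\sqrt L}$. Fix $\varepsilon>0$.

\smallskip\noindent
\emph{Step 1: there are arbitrarily long thin words within $2\varepsilon$ of $v$.}
Fix $E\in\R$. The trace of $M_{v+t}(E)$ is a nonconstant polynomial in $t$. So for some $|t|<\varepsilon$, it either exceeds $2$ in modulus or equals $2\cos\theta$ with $\theta\in\pi\Q\cap(0,\pi)$. In the first case, put $y=v+t$. In the second, some repetition of $v+t$ has transfer matrix $I$ at $E$. Raising its first letter by $\varepsilon$ and lowering its last by $\varepsilon$ gives a word $y$ with
\[
M_y(E)=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \varepsilon&1\end{pmatrix},\qquad \tr M_y(E)=2+\varepsilon^2.
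\]
In both cases $\rho_y(E)>1$, $\|y-v\|_\infty\le2\varepsilon$, and the length of $y$ is a multiple of that of $v$.

We have $\rho_v\ge2$ outside a compact interval. By compactness, $v$ and finitely many of the words $y$ satisfy the hypothesis of Lemma~\ref{lem:barrier}. The resulting word is within $2\varepsilon$ of $v$. Its length is proportional to $N$, so it is thin for all large $N$.

\smallskip\noindent
\emph{Step 2: if $w$ is thin and its length $L$ is large, there is a thin word of length $4L^3$ within $\eta(L)=3L^42^{-\sqrt L}$ of $w$.}
The difference set $B(w)-B(w)$ has measure at most $2L^42^{-\sqrt L}$, so it omits some $t\in[0,\eta(L)]$. Then $B(w+t)=B(w)+t$ is disjoint from $B(w)$. Apply Lemma~\ref{lem:barrier} to $w$ and $w+t$, with $\rho=2$ and $N=L^2$. The new word has length $4L^3$ and is within $t$ of $w$. It is thin because $12\cdot2^{-L^2}\le2^{-\sqrt{4L^3}}$ for large $L$.

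\smallskip\noindent
\emph{Step 3: the limit.}
Start from a word $w_1$ given by Step 1 and iterate Step 2. We get thin words $w_j$ of lengths $L_j$, with $L_{j+1}=4L_j^3$. Put $\eta_j=\eta(L_j)$, and take $L_1$ so large that $\eta_1\le\varepsilon$ and $\eta_{j+1}\le\eta_j/2$ for all $j$. Then $w_j$ converges uniformly to some $V$, with $\|V-w_j\|_\infty\le2\eta_j$ and $\|V-v\|_\infty\le4\varepsilon$. By \eqref{eq:sa}, for every $j$ the set $\spec(H_V)$ is covered by $L_j^2$ intervals of length $5\eta_j$. For large $j$ and $5\eta_{j+1}\le\delta\le5\eta_j$, it follows that
\[
\frac{\log N_\delta(\spec(H_V))}{\log(1/\delta)}\le\frac{2\log L_{j+1}}{\log(1/(5\eta_j))}=O\bigg(\frac{\log L_j}{\sqrt{L_j}}\bigg)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lowDS}
Apart from the question ``Is $\capa(K)=0$?'', the lower bounds under \Sone{} hold for discrete Schr\"odinger operators.
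\end{theorem}

\begin{proof}
Give the set of periodic potentials the discrete topology. Let $X$ be the closed set of sequences $(V_n)$ of periodic potentials with $\|V_{n+1}-V_n\|_\infty\le2^{-n-1}$. Such a sequence has a uniform limit $V$, and $(\spec(H_{V_n}))_n$ is an input for $H_V$ by \eqref{eq:sa}.

Eventually constant sequences are dense in $X$, and they give finite unions of nondegenerate intervals. Sequences with $\dimB\spec(H_V)=0$ are dense too. Indeed, given $V_1,\dots,V_n$, take $V$ within $2^{-n-2}$ of $V_n$ from Proposition~\ref{prop:thin}, and for $m>n$ take a periodic $V_m$ within $2^{-m-2}$ of $V$. These spectra are infinite and have measure zero, so they have infinitely many components.

Lemma~\ref{lem:baire}(b) now settles $\udim$ and the four relevant problems in Group II. The problems in Group I other than capacity are discontinuous at the zero sequence, where the spectrum is $[-2,2]$. This remains so if we keep only the sequences for which $\dimB$ exists. Lemma~\ref{lem:baire}(a) settles them.

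For capacity, let $J=[-2,3]$. If $V$ takes only the values $0$ and $1$, then $\spec(H_V)\subset J$. Suppose that $V$ has a run of $m\ge2$ zeros and a run of $m$ ones. Testing \eqref{eq:sa} on $e^{in\theta}$ restricted to either run gives $\dH(\spec(H_V),J)\le2/\sqrt m$. Thus $J$ is the spectrum for the step potential $\one_\N$. It is also the limit of the spectra $J_m$ for the words of $m$ zeros followed by $m$ ones. Hence there are inputs $(J,\dots,J,J_m,J_m,\dots)$ converging to the input $(J,J,\dots)$ in the product of discrete topologies. But \eqref{eq:floquet} gives $\capa(J_m)\le2^{1/(2m)}\to1$, while $\capa(J)=5/4$. Apply Lemma~\ref{lem:baire}(a) to this set of inputs.
\end{proof}

\section{Methods Under (S2)}\label{sec:S2}

\subsection{Nets from sublevel sets}

\begin{theorem}\label{thm:upS2}
The upper bounds under \Stwo{} in Table~\ref{tab} hold.
\end{theorem}

\begin{proof}
Define
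\[
P_k=\{z\in\delta_k\Z:\dist(z,K)<\delta_k\},\qquad
P_{k,n}=\{z\in\delta_k\Z:|z|\le n,\ \Phi_n(z)<\delta_k\}.
\]
The set $P_k$ is a net, and $P_{k,n}$ can be computed. By \Stwo, $P_{k,n}\subset P_k$. Since $P_k$ is finite and its defining inequality is strict, $P_{k,n}=P_k$ for all large $n$.

Each lowest-level algorithm in Theorems~\ref{thm:first}--\ref{thm:haus} uses finitely many nets, whose levels are fixed by its indices. Run it on the sets $P_{k,n}$ instead, returning $1$ if one of them is empty. For large $n$, the output equals the output on the nets $P_k$. Taking $n\to\infty$ as a new innermost limit raises each $\Sigma$ and $\Pi$ class by one.

For $\udim$, the new limit merges with an existing supremum. Let $b_{k,n}$ be the number $b_k$ computed from $P_{k,n}$, or $0$ if that set is empty. Then $b_k=\sup_nb_{k,n}$, so
\[
\udim K=\inf_m\sup_{k,n}b_{m+k,n}.
\]
By Lemma~\ref{lem:count}, $\udim$ is in $\Pi_2^A$, and hence so is its restriction $\dimB$.
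\end{proof}

\subsection{Lower bounds from the same sets}

Bounded real diagonal operators, given by their entries, satisfy \Stwo{} with $\Phi_n(z)=\min_{j\le n}|z-A_{jj}|$. We use the sets $C_W$ again, but now $W$ is revealed only by enumeration.

Let $Z=\{0,1\}^{\N\times\N}$. For a matrix $x\in Z$, let $W(x)$ be the set of indices of its nonzero rows. List all finite strings $(d_1,\dots,d_n)\in D_1\times\dots\times D_n$, $n\in\N$, in a fixed order. Let $A_x$ be the diagonal operator whose entry at such a string is
\[
\sum_{i=1}^n\frac{d_i}{q_i}\,\max_{j\le n}x_{ij}.
\]
Each entry depends on finitely many coordinates of $x$ and lies in $C_{W(x)}$. Padding strings with zeros shows that every finite sum of terms $d_i/q_i$, with distinct $i\in W(x)$, is an entry. These sums are dense in $C_{W(x)}$, so
\[
\spec(A_x)=C_{W(x)}.
\]

\begin{lemma}\label{lem:Gdelta}
Let $G_1,G_2,\dots$ be $G_\delta$ subsets of $Z$ containing no $x$ with $W(x)$ cofinite. Then some $x$ with $W(x)$ mixed lies outside all of them.
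\end{lemma}

\begin{proof}
We build $x$ in stages, fixing finitely many whole rows at each stage. At stage $m$, let $Y$ be the compact set of matrices that have the rows fixed so far. The matrices in $Y$ whose other rows are all nonzero form a dense $G_\delta$ subset of $Y$ disjoint from $G_m$. Two dense $G_\delta$ sets must meet, so $G_m\cap Y$ is not dense in $Y$. We can therefore exclude $G_m$ by fixing finitely many more entries. Complete the rows containing these entries arbitrarily. Then make the first two unfixed rows a row of zeros and a row of ones. The resulting matrix has infinitely many rows of each of these two kinds and lies in no $G_m$.
\end{proof}

\begin{theorem}\label{thm:lowS2}
The lower bounds under \Stwo{} hold for diagonal operators.
\end{theorem}

\begin{proof}
The set $\{x:W(x)=\N\}$ is a dense $G_\delta$ in $Z$, and the set of $x$ with $W(x)$ finite and nonempty is dense. Their union is a Baire space. Lemma~\ref{lem:baire}(b) on this union, with (I) and (U) from Section~\ref{sec:digits}, shows that Group I and $\udim$ lie outside $\Delta_2^G$.

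Let $\Xi$ be in Group II. By (II), after replacing $\Xi$ by $1-\Xi$ if necessary, $\Xi(A_x)$ is $0$ when $W(x)$ is cofinite and $1$ when $W(x)$ is mixed. Suppose that $\Xi=\lim_k\lim_n\Gamma_{k,n}$ for general algorithms $\Gamma_{k,n}$. By local constancy,
\[
G_m=\bigcap_{k\ge m}\{x:\Gamma_{k,n}(A_x)>1/2\text{ for infinitely many }n\}
\]
is a $G_\delta$ set. If $W(x)$ is cofinite, then $x$ lies in no $G_m$. If $W(x)$ is mixed, then $x$ lies in some $G_m$. This contradicts Lemma~\ref{lem:Gdelta}, so $\Xi\notin\Delta_3^G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Final Remarks}\label{sec:final}

\subsubsection*{Finitely or infinitely many components}
Theorem~\ref{thm:main} places $\one\{\cc(K)<\infty\}$ in $\Sigma_2^A$ under \Sone{} and in $\Sigma_3^A$ under \Stwo. In general it is not in the corresponding $\Pi$ classes. On the inputs of Theorem~\ref{thm:lowS1}, a $\Pi_2^G$ tower would express the family of finite or cofinite $W$ as
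\[
\bigcap_k\{W:\Gamma_{k,n}=1\text{ for infinitely many }n\}.
\]
But a countable dense subset of $\{0,1\}^\N$ is never a $G_\delta$. On the operators $A_x$, a $\Pi_3^G$ tower would express the set of $x$ with $W(x)$ mixed as
\[
\bigcup_{l,m}\bigcap_{k\ge m}\{x:\Gamma_{l,k,n}(A_x)=0\text{ for infinitely many }n\},
\]
contrary to Lemma~\ref{lem:Gdelta}. So the change of label after Theorem~\ref{thm:main} is forced. It does not affect the number of limits.

\subsubsection*{Scope}
Our towers for capacity and Hausdorff dimension use exhaustive search and are meant to prove the classification. For practical implementations, for the verification of \Sone{} and \Stwo{} in quasicrystal models, and for numerical results, see \cite{CEF}.

\end{document}
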